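# Short proofs of the monic classification and the faithful separable representation of a higher-rank graph

Claude

*Autonomous unpublished manuscript*

**Abstract.** Farsi, Gillaspy, Jorgensen, Kang and Packer proved that the monic representations of a higher-rank graph algebra are exactly those given by projective systems on the infinite path space. We read this theorem off from one identity between vectors, for every row-finite graph without sources. The proof uses no projection-valued measure, functional calculus or disintegration. We also prove their other main theorem, the faithfulness of an explicit separable representation, by a direct averaging argument that does not use the gauge-invariant uniqueness theorem.

## 1. The theorems

### Notation

We use the definitions of Kumjian and Pask [8]. A *$k$-graph* is a countable category $\Lambda$ with a functor $d:\Lambda\to\mathbb N^k$ such that every path of degree $m+n$ factors uniquely as $\lambda\nu$ with $d(\lambda)=m$ and $d(\nu)=n$. We write $\Lambda^n=d^{-1}(n)$, so that $\Lambda^0$ is the set of vertices, and $r,s$ for range and source. Throughout, $\Lambda$ is *row-finite with no sources*: each set $v\Lambda^n=\{\lambda\in\Lambda^n:r(\lambda)=v\}$ is finite and nonempty. We say that $\gamma$ *extends* $\lambda$, and write $\gamma\succeq\lambda$, if $\gamma=\lambda\nu$ for some $\nu$.

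An *infinite path* $x\in\Lambda^\infty$ is a family of paths $x(0,n)\in\Lambda^n$ with $x(0,n)\succeq x(0,m)$ for $n\ge m$. Its range is $r(x)=x(0,0)$. By unique factorization, it is enough to specify such a family in the degrees $\mathbf j=(j,\dots,j)$, $j\in\mathbb N$. The cylinders
$$Z(\lambda)=\{x:x(0,d(\lambda))=\lambda\}$$
form a basis for the topology of $\Lambda^\infty$, and $\chi_\lambda$ denotes the indicator function of $Z(\lambda)$. The prefixing map $\sigma_\lambda(x)=\lambda x$ is a homeomorphism $Z(s(\lambda))\to Z(\lambda)$. Its inverse is the restriction of the shift $\sigma^{d(\lambda)}$.

A *Cuntz–Krieger family* is a family of partial isometries $(t_\lambda)_{\lambda\in\Lambda}$, with range projections $p_\lambda=t_\lambda t_\lambda^*$, such that

- (CK1) the $t_v$, $v\in\Lambda^0$, are mutually orthogonal projections;
- (CK2) $t_\lambda t_\nu=t_{\lambda\nu}$ if $s(\lambda)=r(\nu)$;
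- (CK3) $t_\lambda^*t_\lambda=t_{s(\lambda)}$;
- (CK4) $t_v=\sum_{\lambda\in v\Lambda^n}p_\lambda$ for all $v$ and $n$.

By (CK1), (CK2) and (CK3), $t_\lambda t_\nu=0$ if $s(\lambda)\neq r(\nu)$. The algebra $C^*(\Lambda)$ is universal for these relations, so its representations are the Cuntz–Krieger families on Hilbert spaces.

A representation on $H$ is *monic* if every $t_\lambda$ is nonzero and there is a vector $\xi$ such that the vectors $p_\lambda\xi$ span a dense subspace of $H$.

A *$\Lambda$-projective system* on $\Lambda^\infty$ consists of a Borel measure $\mu$, with $\mu(Z(v))>0$ for all $v$, and functions $f_\lambda\in L^2(\mu)$ such that

- (P1) $\mu\circ\sigma_\lambda^{-1}=|f_\lambda|^2\mu$;
- (P2) $f_\lambda\ne0$ a.e. on $Z(\lambda)$;
- (P3) $f_{\lambda\nu}=f_\lambda\cdot(f_\nu\circ\sigma^{d(\lambda)})$ a.e. if $s(\lambda)=r(\nu)$.

This is [1, Definition 7.1] for the maps $\sigma_\lambda$ and $\sigma^n$; Remarks 1 and 2 in Section 3 give the comparison. The associated operators on $L^2(\mu)$ are
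$$T_\lambda g=f_\lambda\cdot(g\circ\sigma^{d(\lambda)}).$$

### Statements

The introduction of [1] names two main results. The classification is its Theorem 8.2, stated there for finite $\Lambda$.

**Theorem A.**

1. *Let $t$ be a monic representation with vector $\xi$. Then $t$ is unitarily equivalent to the family $T$ of a $\Lambda$-projective system whose measure satisfies $\mu(Z(\lambda))=\langle\xi,p_\lambda\xi\rangle$.*
2. *The family $T$ of every $\Lambda$-projective system is a monic representation of $C^*(\Lambda)$.*

The other result, [1, Theorems 3.4 and 3.8], concerns separable representations $\pi_x$ indexed by infinite paths $x$. We construct them in Section 4.

**Theorem B.** *Choose $y_v\in Z(v)$ for each vertex $v$. Then $\bigoplus_v\pi_{y_v}$ is a faithful representation of $C^*(\Lambda)$ on a separable Hilbert space. If $\Lambda$ is strongly connected, then every $\pi_x$ is faithful.*

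The mere existence of a faithful separable representation follows from the GNS construction, because $C^*(\Lambda)$ is separable. The content of Theorem B is that this explicit one is faithful.

### Earlier proofs

Theorem A is due to Dutkay and Jorgensen for Cuntz algebras [5, Theorem 2.7]. Bezuglyi and Jorgensen gave a version for Cuntz–Krieger algebras [6, Theorem 5.6]. The case of finite $k$-graphs is in [1, 2], and Farsi, Gillaspy and Gonçalves extended it to row-finite graphs [4, Theorem 3.6]. These $k$-graph treatments work through a projection-valued measure on $\Lambda^\infty$.

One can also approach Theorem A through the groupoid model of $C^*(\Lambda)$ and Renault's disintegration theorem. Neshveyev [9] has recently given a self-contained account of that theorem for étale groupoids. This route needs measurable fields of Hilbert spaces and decomposable operators.

Theorem B is proved in [1] by implementing the gauge action on the Hilbert space and applying the gauge-invariant uniqueness theorem; see also [3]. That theorem rests in turn on a faithful conditional expectation and an analysis of the AF core [8, Section 3]. The construction in [1] follows Davidson, Power and Yang [10], and a similar one appears in Katsoulis and Kribs [7].

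### What is new

We claim only the proofs as new.

For Theorem A we keep Dutkay and Jorgensen's choice of unitary and their definition $f_\lambda=t_\lambda1$. We also use their observation that the range of $t_\lambda$ determines the support of $f_\lambda$. The simplification is that no representation of a function algebra has to be built or shown to be covariant. Everything follows from the identity
$$t_\lambda\chi_\nu=\chi_{\lambda\nu}f_\lambda .$$

| Ingredient of the proof in [1] | Replacement here |
|---|---|
| Projection-valued measure and its functional calculus (Lemma 2.15, Theorem 7.15) | One scalar measure, and Pythagoras' theorem |
| Covariance relations, proved with minimal common extensions and then extended to functions (Proposition 7.16) | The identity above, a one-line consequence of (CK2) and (CK3) |
| Radon–Nikodym computations (Theorem 6.1, Lemma 7.2, proof of Theorem 8.2) | Taking norms in that identity |
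| Computation of the adjoints $T_\lambda^*$ (Proposition 7.4) | Identifying the range of $T_\lambda$ |

The rank $k$ plays no role in this proof. Its outside inputs are basic Lebesgue integration and the $\pi$–$\lambda$ theorem.

For Theorem B we recover each element of a dense subalgebra of $C^*(\Lambda)$ from its image by an explicit limit formula. No gauge action, expectation or AF core appears. The outside input is that every $C^*$-algebra has a faithful nondegenerate representation. The isometries $V_n$ that we use are modelled on Popescu's Poisson kernels [11], which Skalski and Zacharias adapted to $k$-graphs [12]. Averaging over large boxes of degrees is the usual Følner device; compare [13, 14].

## 2. Two elementary facts

**Refinement.** In a Cuntz–Krieger family, the projections $p_\gamma$ of a fixed degree are mutually orthogonal, by (CK1) and (CK4). Likewise, the cylinders of a fixed degree are disjoint. For $n\ge d(\lambda)$,
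$$p_\lambda=\sum_{\gamma\in\Lambda^n,\ \gamma\succeq\lambda}p_\gamma,
\qquad
\chi_\lambda=\sum_{\gamma\in\Lambda^n,\ \gamma\succeq\lambda}\chi_\gamma .\tag{1}$$
The first identity is (CK4) at $s(\lambda)$, multiplied by $t_\lambda$ on the left and $t_\lambda^*$ on the right. The second holds by the definition of a cylinder.

**Measures on path space.** The following lemma is standard. We include its proof for completeness.

**Lemma.**

(a) *Suppose $m:\Lambda\to[0,\infty)$ satisfies $\sum_v m(v)<\infty$ and $m(\lambda)=\sum_{\gamma\in\Lambda^n,\,\gamma\succeq\lambda}m(\gamma)$ for $n\ge d(\lambda)$. Then there is a finite Borel measure $\mu$ with $\mu(Z(\lambda))=m(\lambda)$ for all $\lambda$.*

(b) *A complex Borel measure on $Z(v)$ is determined by its values on cylinders. If $\mu$ is a positive Borel measure that is finite on each $Z(v)$, then the $\chi_\lambda$ span a dense subspace of $L^2(\mu)$.*

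*Proof.* (a) Cut $[0,\sum_v m(v))$ into half-open intervals $I_v$ of lengths $m(v)$. Inductively, cut each $I_\lambda$ with $d(\lambda)=\mathbf j$ into half-open intervals $I_\gamma$ of lengths $m(\gamma)$, one for each extension $\gamma$ of degree $\mathbf j+\mathbf 1$. The nested intervals containing a point $u$ determine an infinite path $\varphi(u)$, and $\varphi^{-1}(Z(\lambda))=I_\lambda$ in these degrees. Let $\mu$ be the image of Lebesgue measure under $\varphi$. It has the required values in the degrees $\mathbf j$, and hence in all degrees by (1).

(b) The cylinders of degrees $\mathbf j$, together with $\emptyset$, are closed under intersection and generate the Borel sets. So the first assertion follows from the $\pi$–$\lambda$ theorem. If $g\in L^2(\mu)$ is orthogonal to every $\chi_\lambda$, then $g\mu$ is therefore the zero measure on each $Z(v)$, and $g=0$. ∎

## 3. Proof of Theorem A

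Condition (P1) alone implies that $f_\lambda=0$ a.e. off $Z(\lambda)$, and that every Borel function $g$ satisfies
$$\int|f_\lambda\cdot(g\circ\sigma^{d(\lambda)})|^2\,d\mu=\int_{Z(s(\lambda))}|g|^2\,d\mu .\tag{2}$$
Thus (P1) makes $T_\lambda$ a well-defined partial isometry with initial space $L^2(Z(s(\lambda)),\mu)$.

### Monic representations are projective

*Step 1: identify $H$ with $L^2(\mu)$.* By (1) and Pythagoras' theorem, Lemma (a) gives a finite measure with $\mu(Z(\lambda))=\|p_\lambda\xi\|^2$.

In each fixed degree, $(\chi_\gamma)$ and $(p_\gamma\xi)$ are orthogonal families with the same norms. By (1), the finite sums $\sum c_\lambda\chi_\lambda$ and $\sum c_\lambda p_\lambda\xi$ can be rewritten in one degree with the same coefficients, so they have the same norm. Both kinds of sums are dense. Hence $\chi_\lambda\mapsto p_\lambda\xi$ extends to a unitary $L^2(\mu)\to H$, which we use to identify the two spaces.

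Now $p_\lambda$ is multiplication by $\chi_\lambda$. Indeed, for $d(\gamma)\ge d(\lambda)$, both operators fix $\chi_\gamma$ if $\gamma\succeq\lambda$ and annihilate it otherwise, and these $\chi_\gamma$ span a dense subspace. In particular $\mu(Z(v))>0$, because $p_v=t_v\neq0$.

*Step 2: read off the system.* Put $f_\lambda=t_\lambda1$. This function lies in the range of $p_\lambda$, so it vanishes off $Z(\lambda)$. If $r(\nu)=s(\lambda)$, then $p_{\lambda\nu}t_\lambda=t_\lambda p_\nu t_\lambda^*t_\lambda=t_\lambda p_\nu$. Applying both sides to $1$ gives
$$t_\lambda\chi_\nu=\chi_{\lambda\nu}f_\lambda .\tag{3}$$

Since $t_\lambda$ is isometric on $L^2(Z(s(\lambda)),\mu)$, taking norms in (3) gives
$$\mu(B)=\int_{\sigma_\lambda(B)}|f_\lambda|^2\,d\mu$$
for $B=Z(\nu)$. By Lemma (b), this holds for every Borel set $B\subseteq Z(s(\lambda))$. This is (P1).

So $T_\lambda$ is bounded. By (3), it agrees with $t_\lambda$ on $\chi_\nu$ when $r(\nu)=s(\lambda)$, and both operators annihilate the other $\chi_\nu$. Hence $t_\lambda=T_\lambda$. It follows that
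$$\chi_\lambda=t_\lambda(t_\lambda^*1)=f_\lambda\cdot\big((t_\lambda^*1)\circ\sigma^{d(\lambda)}\big),
\qquad
f_{\lambda\nu}=t_\lambda f_\nu=f_\lambda\cdot(f_\nu\circ\sigma^{d(\lambda)}).$$
The first equation gives (P2), and the second is (P3).

### Projective representations are monic

By (P1) and (P2), we may take $f_\lambda$ to be nonzero exactly on $Z(\lambda)$. Given $h\in L^2(Z(\lambda),\mu)$, put $g=(h/f_\lambda)\circ\sigma_\lambda$ on $Z(s(\lambda))$ and $g=0$ elsewhere. Then $g\in L^2(\mu)$ by (2), and $T_\lambda g=h$. So the partial isometry $T_\lambda$ has range $L^2(Z(\lambda),\mu)$. Therefore $T_\lambda^*T_\lambda$ and $T_\lambda T_\lambda^*$ are multiplication by $\chi_{s(\lambda)}$ and $\chi_\lambda$, respectively.

Condition (P3) gives (CK2). It also gives $f_v^2=f_v$, so $f_v=\chi_v$ and $T_v$ is multiplication by $\chi_v$. This yields (CK1) and (CK3), and (CK4) follows from (1). Each $T_\lambda$ is nonzero because $\mu(Z(s(\lambda)))>0$.

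Finally, $\chi_v=f_v\in L^2(\mu)$, so there are constants $c_v>0$ with $\xi=\sum_v c_v\chi_v\in L^2(\mu)$. For finite $\Lambda$ one can take $\xi=1$. The vectors $T_\lambda T_\lambda^*\xi=c_{r(\lambda)}\chi_\lambda$ span a dense subspace by Lemma (b). ∎

### Uniqueness, and comparison of definitions

The argument of Step 2 also gives the uniqueness part of the classification [1, Theorem 8.3].

**Corollary.** *Two projective systems $(\mu,f)$ and $(\mu',f')$ with finite measures give unitarily equivalent representations if and only if there is a nowhere-vanishing Borel function $h$ such that $\mu=|h|^2\mu'$ and $hf_\lambda=f'_\lambda\cdot(h\circ\sigma^{d(\lambda)})$ a.e. for all $\lambda$.*

*Proof.* Multiplication by such an $h$ is a unitary intertwiner. Conversely, let $U:L^2(\mu)\to L^2(\mu')$ be a unitary intertwiner, and put $h=U1$. Then $U\chi_\nu=\chi_\nu h$. Taking norms and using Lemma (b) gives $\mu=|h|^2\mu'$, and then $Ug=hg$ for all $g$ by density. Since $U$ is onto, $h\ne0$ $\mu'$-a.e. The remaining condition is the equation $UT_\lambda1=T'_\lambda U1$. ∎

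**Remark 1.** The definition in [1] also requires the maps to form a $\Lambda$-semibranching function system [1, Definition 2.8]. This is automatic. Apart from $\mu(Z(v))>0$, it asks for three things.

- The cylinders of each degree partition $\Lambda^\infty$.
- The identities $\sigma_v=\mathrm{id}$, $\sigma_\lambda\sigma_\nu=\sigma_{\lambda\nu}$, $\sigma^{d(\lambda)}\sigma_\lambda=\mathrm{id}$ and $\sigma^m\sigma^n=\sigma^{m+n}$ hold on their natural domains.
- The measure $\mu\circ\sigma_\lambda$ has a strictly positive density with respect to $\mu$ on $Z(s(\lambda))$.

The first two hold by unique factorization. For the third, (P1) and (P2) give $\mu(\sigma_\lambda(B))=\int_B|f_\lambda(\lambda x)|^{-2}\,d\mu(x)$.

**Remark 2.** The converse in [1, Theorem 8.2] is proved there for the standard maps $\sigma_\lambda$ and $\sigma^n$, and it must be read that way. For example, take one vertex with two loops, and the fair coin-tossing measure on $\{0,1\}^{\mathbb N}$. Let the prefixing maps insert $\lambda$ *after* the first letter, with $f_\lambda=2^{d(\lambda)/2}$ on their ranges. The resulting representation is a direct sum of two copies of the standard one. It is not monic: if $\xi=(g,h)$, then $(\bar h,-\bar g)$ is orthogonal to every $p_\lambda\xi$.

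## 4. Proof of Theorem B

This section is independent of Section 3 and of the Lemma. In any Cuntz–Krieger family, for $d(\gamma)\ge d(\beta)$,
$$t_\beta^*t_\gamma=\begin{cases}t_\nu&\text{if }\gamma=\beta\nu,\\ 0&\text{if }\gamma\not\succeq\beta.\end{cases}\tag{4}$$
The first case follows from (CK2) and (CK3). In the second, $p_\beta p_\gamma=0$ by (1).

By (CK4), $t_\beta^*t_\alpha=\sum_{\gamma\in r(\beta)\Lambda^n}(t_\beta^*t_\gamma)(t_\alpha^*t_\gamma)^*$. Taking $n\ge d(\alpha),d(\beta)$ and using (4), we obtain the familiar fact that the elements $t_\alpha t_\beta^*$ span a $*$-algebra. For the universal family, this span is dense in $C^*(\Lambda)$.

Let $S$ be a Cuntz–Krieger family on a Hilbert space $K$. Call $\eta\in K$ *wandering at $v$* if the vectors $S_\lambda\eta$ with $s(\lambda)=v$ are orthonormal.

**Proposition.** *If $S$ has a wandering vector $\eta_v$ at every vertex $v$, then the corresponding representation $\pi$ of $C^*(\Lambda)$ is faithful.*

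This statement can also be deduced from the description of $C^*(\Lambda)$ as a $C^*$-envelope in [7]. Here is a direct proof.

*Proof.* Represent $C^*(\Lambda)$ faithfully and nondegenerately on a Hilbert space $H$, with generators $t_\lambda$. Then $\sum_{\gamma\in\Lambda^n}t_\gamma t_\gamma^*=\sum_vt_v=1$ strongly, for every $n$. Put $e_\gamma=S_\gamma\eta_{s(\gamma)}$ and define
$$V_n:H\to K\otimes H,\qquad V_nh=\sum_{\gamma\in\Lambda^n}e_\gamma\otimes t_\gamma^*h .$$
For $\gamma\neq\gamma'$, the subspaces $e_\gamma\otimes t_\gamma^*H$ and $e_{\gamma'}\otimes t_{\gamma'}^*H$ are orthogonal. This holds in the first factor if $s(\gamma)=s(\gamma')$, and in the second factor otherwise. So the $V_n$ are isometries with mutually orthogonal ranges.

For $n\ge d(\beta)$, equation (4) applied to $S$ gives
$$(S_\beta^*\otimes1)V_nh=\sum_{\nu\in s(\beta)\Lambda^{n-d(\beta)}}e_\nu\otimes t_\nu^*t_\beta^*h=V_{n-d(\beta)}t_\beta^*h .$$
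Hence, for $m\ge d(\alpha)$ and $n\ge d(\beta)$,
$$V_m^*(S_\alpha S_\beta^*\otimes1)V_n=\begin{cases}t_\alpha t_\beta^*&\text{if }m-d(\alpha)=n-d(\beta),\\0&\text{otherwise.}\end{cases}$$

Now consider the isometry
$$U_N=N^{-k/2}\sum_{n\in\{N,\dots,2N-1\}^k}V_n .$$
Once $N$ exceeds every coordinate of $d(\alpha)$ and $d(\beta)$, counting the pairs $(m,n)$ gives
$$U_N^*(S_\alpha S_\beta^*\otimes1)U_N=\prod_{i=1}^k\Big(1-\frac{|d(\alpha)_i-d(\beta)_i|}{N}\Big)\,t_\alpha t_\beta^* .$$
Thus every $a$ in the span of the $t_\alpha t_\beta^*$ satisfies
$$a=\lim_{N\to\infty}U_N^*(\pi(a)\otimes1)U_N$$
in norm, so $\|a\|\le\|\pi(a)\|$. By density, this inequality holds on all of $C^*(\Lambda)$. ∎

**The representations $\pi_x$.** On $\Lambda^\infty\times\mathbb Z^k$ define
$$\tau_\lambda(y,m)=(\lambda y,\,m+d(\lambda))\ \text{ for } r(y)=s(\lambda),
\qquad
\tau^n(y,m)=(\sigma^ny,\,m-n).$$
For $x\in\Lambda^\infty$, let $\Omega_x$ be the countable set of points
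$$[\lambda,j]=(\lambda\sigma^{\mathbf j}x,\ d(\lambda)-\mathbf j),\qquad j\in\mathbb N,\quad s(\lambda)=r(\sigma^{\mathbf j}x).$$
For $i\le j$, we have $[\lambda,i]=[\nu,j]$ exactly when $\nu=\lambda\,x(\mathbf i,\mathbf j)$, where $x(\mathbf i,\mathbf j)$ is the segment of $x$ between these degrees. The set $\Omega_x$ is invariant under each $\tau_\lambda$. It is also invariant under $\tau^n$, since every point has a representative $[\lambda,j]$ with $d(\lambda)\ge n$.

Put $R_\lambda=\{(y,m)\in\Omega_x:y\in Z(\lambda)\}$. Then $\tau_\lambda$ is a bijection $R_{s(\lambda)}\to R_\lambda$ with inverse $\tau^{d(\lambda)}$. On $\ell^2(\Omega_x)$, let $S_\lambda\delta_\omega=\delta_{\tau_\lambda\omega}$ for $\omega\in R_{s(\lambda)}$, and let $S_\lambda\delta_\omega=0$ otherwise.

This partial isometry has initial space $\ell^2(R_{s(\lambda)})$ and range $\ell^2(R_\lambda)$. Moreover $\tau_v=\mathrm{id}$, $\tau_\lambda\tau_\nu=\tau_{\lambda\nu}$, the sets $R_v$ are disjoint, and $R_v=\bigsqcup_{\lambda\in v\Lambda^n}R_\lambda$. So $S$ is a Cuntz–Krieger family, and we let $\pi_x$ be its representation.

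This is the representation of [1, Section 3.2]. Our $\delta_{[\lambda,j]}$ is the vector $[\xi_\lambda^{j+1}]$ there, with the same identifications and the same action.

**Proof of Theorem B.** Each basis vector $\delta_{(y,m)}$ is wandering at $r(y)$, because the point $(\lambda y,m+d(\lambda))$ determines first $d(\lambda)$ and then $\lambda$.

The paths $y_v$ exist because $\Lambda$ has no sources. The summand $\pi_{y_v}$ has the wandering vector $\delta_{(y_v,0)}$ at $v$. So $\bigoplus_v\pi_{y_v}$ is faithful by the Proposition, and it acts on the separable space $\ell^2(\bigsqcup_v\Omega_{y_v})$.

If $\Lambda$ is strongly connected, then for each $v$ there is a path $\lambda$ with range $v$ and source $r(x)$. The vector $\delta_{[\lambda,0]}\in\ell^2(\Omega_x)$ is wandering at $v$, so $\pi_x$ is faithful. ∎

In both cases, the maps $\tau_\lambda$ and $\tau^n$ form a $\Lambda$-semibranching function system for counting measure, with all Radon–Nikodym derivatives equal to $1$. So the construction also gives [1, Proposition 3.5].

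## References

1. C. Farsi, E. Gillaspy, P. Jorgensen, S. Kang and J. Packer, *Separable representations of higher-rank graphs*, arXiv:1709.00592.
2. C. Farsi, E. Gillaspy, P. Jorgensen, S. Kang and J. Packer, *Monic representations of finite higher-rank graphs*, arXiv:1804.03455.
3. C. Farsi, E. Gillaspy, P. Jorgensen, S. Kang and J. Packer, *Representations of higher-rank graph $C^*$-algebras associated to $\Lambda$-semibranching function systems*, arXiv:1803.08779.
4. C. Farsi, E. Gillaspy and D. Gonçalves, *Irreducibility and monicity for representations of $k$-graph $C^*$-algebras*, arXiv:2102.02910.
5. D. E. Dutkay and P. E. T. Jorgensen, *Monic representations of the Cuntz algebra and Markov measures*, arXiv:1401.2186.
6. S. Bezuglyi and P. E. T. Jorgensen, *Representations of Cuntz–Krieger relations, dynamics on Bratteli diagrams, and path-space measures*, arXiv:1410.2318.
7. E. Katsoulis and D. Kribs, *The $C^*$-envelope of the tensor algebra of a directed graph*, arXiv:math/0411417.
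8. A. Kumjian and D. Pask, *Higher rank graph $C^*$-algebras*, New York J. Math. 6 (2000), 1–20.
9. S. Neshveyev, *A disintegration theorem for non-second-countable étale groupoids*, arXiv:2607.06010.
10. K. R. Davidson, S. C. Power and D. Yang, *Dilation theory for rank 2 graph algebras*, J. Operator Theory 63 (2010).
11. G. Popescu, *Poisson transforms on some $C^*$-algebras generated by isometries*, J. Funct. Anal. 161 (1999).
12. A. Skalski and J. Zacharias, *Poisson transform for higher-rank graph algebras and its applications*, arXiv:0707.1292.
13. W. Winter and J. Zacharias, *The nuclear dimension of $C^*$-algebras*, Adv. Math. 224 (2010).
14. E. Ruiz, A. Sims and A. P. W. Sørensen, *UCT-Kirchberg algebras have nuclear dimension one*, Adv. Math. 279 (2015).
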